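\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\bZ{\mathbb{Z}}
\def\bF{\mathbb{F}}
\def\bE{\mathbb{E}}

\begin{document}
\title{Short proofs of distance theorems over finite $p$-adic rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives short proofs of the two principal theorems of Pham and Xue on
distances in $(\bZ/p^r\bZ)^n$: the density threshold $p^{-(n-1)/2}$ for general
polynomials, with the same constant, and the threshold $p^{-2/3}$ in the plane.
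Both rest on one change of variables in a residue class. It shows that if a
distance occurs often enough modulo $p$, then all of its lifts occur modulo
$p^r$. The planar proof therefore needs no restriction theory, rotation groups,
multiplicative characters or Gauss sums modulo $p^r$, and it is the same for all
odd primes. It also gives more, namely a bound for the number of residue classes
that are not entirely contained in the distance set.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a prime $p$ and integers $r\ge1$, $n\ge2$, and put $q=p^r$ and $R=\bZ/q\bZ$.
We write $\|x\|=x_1^2+\dots+x_n^2$. For subsets $E,E_1,E_2$ of $R^n$, let
\[
\Delta_{n,r}(E)=\{\|x-y\|:\ x,y\in E\},\qquad
\delta_E=\frac{|E|}{q^n},\qquad
\delta_{E_1,E_2}=\sqrt{\delta_{E_1}\delta_{E_2}}.
\]
Over $R$, the Erd\H{o}s--Falconer problem takes the following form.

\begin{question}
Which lower bounds on $\delta_E$, depending on $p$ and $n$ but not on $r$, force
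$\Delta_{n,r}(E)$ to contain a positive proportion of $R$?
\end{question}

For $r=1$, Iosevich and Rudnev \cite{IR} showed that density $Cp^{-(n-1)/2}$ is
enough. In the plane this was lowered to $Cp^{-2/3}$, the so-called $4/3$
theorem, by Chapman, Erdo\u{g}an, Hart, Iosevich and Koh \cite{CEHIK} for
$p\equiv3\pmod4$, and by Bennett, Hart, Iosevich, Pakianathan and Rudnev
\cite{BHIPR} in general. Murphy, Petridis, Pham, Rudnev and Stevens \cite{MPPRS}
then reached $p^{-3/4}$.

For $r>1$, the first threshold, due to Covert, Iosevich and Pakianathan
\cite{CIP}, grows with $r$. Lichtin \cite{Lichtin} removed this dependence. Pham
and Xue \cite{PX} extended his theorem to general polynomials and proved the
$4/3$ theorem over $R$. More recently, Pham, Shen, Tran and Xue \cite{PSTX} came
within logarithmic factors of the conjectured bound in even dimensions over
$\bF_p$, and they also consider $\bZ/p^r\bZ$. Their results go well beyond the
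exponent $4/3$, but they depend on a difficult incidence theorem for lines in
three dimensions.

Our aim is simplicity of proof, and we claim no new exponent. Theorems
\ref{thm:general} and \ref{thm:plane} below are proved in full. Apart from
Parseval's identity and H\"older's inequality, the only fact we quote for them
is the value of the quadratic Gauss sum modulo $p$.

\subsection{The result for general polynomials}

For $F\in\bZ[x_1,\dots,x_n]$ and $t\in\bF_p$, set
\[
V_t=\{a\in\bF_p^n:\ F(a)=t\},\qquad
M_t=\max_{m\in\bF_p^n\setminus\{0\}}\#\{a\in V_t:\ \nabla F(a)\in\bF_p\,m\}.
\]
Thus $M_t$ is the largest number of points of $V_t$ that share a normal
direction. As usual, $e_N(x)=e^{2\pi ix/N}$.

\begin{theorem}[{\cite[Theorem 1.4]{PX}}]\label{thm:general}
Let $t\in\bF_p^*$, and let $c_1,c_2,c_3>0$ with $c_1<1$. Assume that
\begin{enumerate}
\item[(i)] $\nabla F$ does not vanish on $V_t$;
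\item[(ii)] $\big||V_t|-p^{n-1}\big|\le c_1p^{n-1}$;
\item[(iii)] $\big|\sum_{a\in V_t}e_p(m\cdot a)\big|\le c_2p^{(n-1)/2}$ for all
$m\in\bF_p^n\setminus\{0\}$;
\item[(iv)] $M_t\le c_3p^{(n-1)/2}$.
\end{enumerate}
If $E_1,E_2\subset R^n$ satisfy
\[
\delta_{E_1,E_2}>\frac{\max\{c_2,c_3\}}{1-c_1}\,p^{-\frac{n-1}{2}},
\]
then for each $j\in R$ with $j\equiv t\pmod p$ there are $x\in E_1$ and
$y\in E_2$ with $F(x-y)=j$.
\end{theorem}

In \cite{PX}, condition (iv) is written in coordinates. It counts the $a\in V_t$
for which some index $s$ has $m_s\partial_sF(a)\ne0$ and
$m_i\partial_sF(a)=m_s\partial_iF(a)$ for all $i$. This says that $\nabla F(a)$
is a nonzero multiple of $m$, so under (i) the two formulations agree.

\subsection{Results for the usual distance}

Call $t\in\bF_p^*$ \emph{complete} for $E$ if all $p^{r-1}$ lifts of $t$ to $R$
belong to $\Delta_{n,r}(E)$. For a nonempty set $E\subset R^2$, let
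\[
\kappa_E=\frac{\#\{(x,y)\in E^2:\ x\equiv y\ (\mathrm{mod}\ p)\}}{p^{2r-2}|E|}.
\]
A residue class has $p^{2r-2}$ points, so $\kappa_E\le1$.

\begin{theorem}\label{thm:plane}
Let $p$ be odd, and let $E\subset R^2$ with $\delta_E\ge6/p$. Then all but at
most $7(\kappa_E/\delta_E)^{3/2}$ elements of $\bF_p^*$ are complete for $E$. In
particular,
\[
\delta_E\ge9p^{-2/3}\quad\Longrightarrow\quad|\Delta_{2,r}(E)|\ge p^r/2 .
\]
The same conclusion holds if $\kappa_E\le Kp^{-1/3}$ and
$\delta_E\ge\max\{6,9K\}/p$.
\end{theorem}

The last two assertions are Theorems 1.8 and 1.9 of \cite{PX}, with explicit
constants. Remark \ref{rem:constant} shows that $9$ may be replaced by any
positive constant, at the cost of the factor $1/2$.

The method also gives a short transfer principle. The one in
\cite[Theorem 6.1]{PX} starts from a bound for isosceles triangles in $\bF_p^n$.
Ours needs only a bound for pinned distances.

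\begin{theorem}\label{thm:transfer}
Let $p$ be odd, $K\ge1$ and $0<c<1$. Assume that every $A\subset\bF_p^n$ with
$|A|\ge K$ contains a point with at least $cp$ distinct nonzero distances to the
points of $A$. If $E\subset R^n$ and $\delta_E>16K/(cp^n)$, then at least $cp/2$
residues are complete for $E$. Hence $|\Delta_{n,r}(E)|\ge cp^r/2$.
\end{theorem}

\paragraph{Comparison with earlier proofs.}
There are two routes to the planar theorem in \cite{PX}. The first develops
extension estimates for circles over $R$. It requires the orbits and stabilizers
of $SO_2(R)$, additive energy bounds modulo $p^r$, and a sum over all valuations
of the frequency. The details for $p\equiv1\pmod4$ are given separately in
\cite{Mattila}. The second route expands the number of isosceles triangles in
multiplicative characters, evaluates Gauss transforms at each conductor, and
imports a finite field theorem by random sampling.

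Both routes take a second moment over the distances in $R$. We lift each
distance on its own (Proposition \ref{prop:lift}), and take a second moment only
over $\bF_p$, where two distinct circles of the same nonzero radius meet at most
twice. The lemma behind the lifting step also proves Theorem \ref{thm:general}.

Several ingredients are borrowed. The cancellation in Lemma \ref{lem:level} is a
case of $p$-adic stationary phase (see \cite[Chapter 12]{IK}). The resulting
bound is essentially \cite[Lemma 2.5]{PX}, which is proved there by lowering the
modulus and lifting solutions digit by digit; here one bijection does all of
this. The weight $h_E$, the separation of the first digit from the others, and
the use of a random subset appear in \cite[Section 6]{PX}. The computation over
$\bF_p$ in Section \ref{sec:circles} is a weighted form of the argument of
\cite{IR,CEHIK}, and its $L^4$ estimate follows Zygmund \cite{Zygmund}.

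\section{Notation and lemmas}

The Fourier transform on $R^n$ is
$\widehat f(m)=q^{-n}\sum_xf(x)e_q(-m\cdot x)$. On $\bF_p^n$ we use the same
formula with $r=1$, and $\|f\|_s=(p^{-n}\sum_a|f(a)|^s)^{1/s}$. For
$a\in\bF_p^n$, let $B(a)\subset R^n$ be the residue class of $a$. To a set
$E\subset R^n$ we attach the weight
\[
h_E(a)=\frac{|E\cap B(a)|}{|B(a)|}\in[0,1].
\]
Its mean is $\delta_E$, and grouping points by residue class gives
\begin{equation}\label{eq:low}
\widehat{1_E}(p^{r-1}m)=\widehat{h_E}(m)\qquad(m\in\bF_p^n).
\end{equation}

We use Hensel's lemma in the following form.

\begin{lemma}\label{lem:hensel}
Let $\Phi:\bZ^n\to\bZ^n$ be given by polynomials with integer coefficients, and
suppose that its Jacobian matrix $J$ at $a\in\bF_p^n$ is invertible over
$\bF_p$. Then $\Phi$ maps $B(a)$ bijectively onto $B(\Phi(a))$.
\end{lemma}

\begin{proof}
Two distinct points of $B(a)$ can be written as $x$ and $x+p^kv$, with $1\le k<r$
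and $v\not\equiv0\pmod p$. By Taylor's formula,
\[
\Phi(x+p^kv)-\Phi(x)\equiv p^kJv\not\equiv0\pmod{p^{k+1}}.
\]
So $\Phi$ is injective on $B(a)$, and the two classes have the same size.
\end{proof}

Now let $j\in R$ reduce to $t\in\bF_p$, and put
\[
S=\{z\in R^n:\ F(z)=j\},\qquad L=p^{(r-1)(n-1)},\qquad
\sigma(m)=\frac1L\sum_{z\in S}e_q(m\cdot z).
\]

\begin{lemma}\label{lem:level}
If $\nabla F$ does not vanish on $V_t$, then
\[
\sigma(p^{r-1}m)=\sum_{a\in V_t}e_p(m\cdot a)\quad(m\in\bF_p^n),
\qquad\quad
|\sigma(m)|\le M_t\quad(m\in R^n\setminus p^{r-1}R^n).
\]
\end{lemma}

\begin{proof}
Fix $a\in V_t$. Choose $\ell_2,\dots,\ell_n\in\bZ^n$ that complete $\nabla F(a)$
to a basis modulo $p$. Lemma \ref{lem:hensel}, applied to
$\Phi(z)=(F(z),\ell_2\cdot z,\dots,\ell_n\cdot z)$, shows that
$z\mapsto(\ell_2\cdot z,\dots,\ell_n\cdot z)$ maps $S\cap B(a)$ bijectively onto
a product of $n-1$ cosets of $pR$. Hence $|S\cap B(a)|=L$, which gives the first
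formula.

If $m\notin p^{r-1}R^n$, write $m=p^k\ell$ with $0\le k\le r-2$ and
$\ell\not\equiv0\pmod p$. When $\nabla F(a)\notin\bF_p\,\ell$, we may take
$\ell_2=\ell$ above. Then $\ell\cdot z$ is uniformly distributed on a coset of
$pR$ as $z$ runs over $S\cap B(a)$. The character $y\mapsto e_q(p^ky)$ is
nontrivial on $pR$, so this class contributes nothing to $\sigma(m)$. At most
$M_t$ classes remain, and each contributes at most $1$ in absolute value.
\end{proof}

\section{Proof of Theorem \ref{thm:general} and a lifting estimate}

Let $N(j)$ be the number of $(x,y)\in E_1\times E_2$ with $F(x-y)=j$. Fourier
inversion gives
\begin{equation}\label{eq:count}
\frac{N(j)}{q^nL}=\sum_{m\in R^n}\widehat{1_{E_1}}(m)\,
\overline{\widehat{1_{E_2}}(m)}\,\sigma(m).
\end{equation}
By the Cauchy--Schwarz inequality and Parseval's identity,
\begin{equation}\label{eq:cs}
\sum_{m\in R^n}\big|\widehat{1_{E_1}}(m)\,\widehat{1_{E_2}}(m)\big|
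\le\delta_{E_1,E_2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Lemma \ref{lem:level} and the four hypotheses give
$\sigma(0)\ge(1-c_1)p^{n-1}$, and $|\sigma(m)|\le\max\{c_2,c_3\}p^{(n-1)/2}$ for
every $m\neq0$. With $\delta=\delta_{E_1,E_2}$, it follows from \eqref{eq:count}
and \eqref{eq:cs} that
\[
\frac{N(j)}{q^nL}\ge(1-c_1)p^{n-1}\delta^2-\max\{c_2,c_3\}p^{\frac{n-1}2}\delta>0.
\qedhere
\]
\end{proof}

\begin{remark}
For $F=\sum_ia_ix_i^k$ with $k\ge2$ and $p\nmid ka_1\cdots a_n$, condition (iv)
is immediate. Suppose that $x\in V_t$, $\nabla F(x)\in\bF_p\,m$ and $m_s\ne0$.
Then $x_s\ne0$ and $(x_i/x_s)^{k-1}=a_sm_i/(a_im_s)$ for all $i$. So $x$ lies on
one of at most $(k-1)^{n-1}$ lines through the origin, and each of them meets
$V_t$ at most $k$ times. Thus $M_t\le k(k-1)^{n-1}$.
\end{remark}

For the usual distance we keep the frequencies in $p^{r-1}R^n$ instead of
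estimating them. Define the weighted count modulo $p$ by
\begin{equation}\label{eq:nu}
\nu(t)=p^{-n}\sum_{a-b\in V_t}h_{E_1}(a)h_{E_2}(b)
=\sum_{m\in\bF_p^n}\widehat{h_{E_1}}(m)\,\overline{\widehat{h_{E_2}}(m)}
\sum_{z\in V_t}e_p(m\cdot z).
\end{equation}

\begin{proposition}\label{prop:lift}
If $\nabla F$ does not vanish on $V_t$, then every lift $j\in R$ of $t$ satisfies
\[
\Big|\frac{N(j)}{q^nL}-\nu(t)\Big|\le M_t\,\delta_{E_1,E_2}.
\]
In particular, if $p$ is odd, $F(x)=\|x\|$ and $E_1=E_2=E$, then
\begin{equation}\label{eq:incomplete}
\nu(t)\le2\delta_E\quad\text{for every $t\in\bF_p^*$ that is not complete for $E$.}
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:low} and Lemma \ref{lem:level}, the terms of \eqref{eq:count} with
$m\in p^{r-1}R^n$ add up to $\nu(t)$. By the same lemma and \eqref{eq:cs}, the
other terms contribute at most $M_t\delta_{E_1,E_2}$.

For $F(x)=\|x\|$ and $t\ne0$, the gradient $2a$ is nonzero on $V_t$. Also
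$M_t\le2$, because $\lambda^2\|m\|=t$ has at most two solutions $\lambda$. If $t$
is not complete, then $N(j)=0$ for some lift $j$, and \eqref{eq:incomplete}
follows.
\end{proof}

From now on, $p$ is odd, $F(x)=\|x\|$ and $E_1=E_2=E$. We write $h=h_E$ and
$\delta=\delta_E$. The proofs of Theorems \ref{thm:plane} and \ref{thm:transfer}
use the ring $R$ only through \eqref{eq:incomplete}.

\section{Estimates associated to circles modulo $p$}\label{sec:circles}

In this section and the next, $n=2$, so the sets $V_u$ are circles in $\bF_p^2$.
Write $\kappa=\kappa_E$ and $w(u)=\sum_{m\in V_u}|\widehat h(m)|^2$. By Parseval's
identity and the definition of $\kappa$,
\begin{equation}\label{eq:mass}
\sum_{u\in\bF_p}w(u)=\|h\|_2^2=\kappa\delta\le\delta.
\end{equation}

\begin{lemma}\label{lem:restriction}
For $u\ne0$, we have $w(u)\le\sqrt3\,\kappa^{1/2}\delta^{3/2}$.
\end{lemma}

\begin{proof}
A line $b+\bF_p\,d$ meets $V_u$ at most twice. Otherwise the polynomial
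$\|b+\lambda d\|-u$ in $\lambda$ vanishes identically. Then $\|d\|=b\cdot d=0$,
so $b\in d^\perp=\bF_p\,d$ and $u=\|b\|=0$, a contradiction. Consequently each
$v\ne0$ has at most two representations $v=m-m'$ with $m,m'\in V_u$, since $m$
must lie on the line $2m\cdot v=\|v\|$.

Let $g(x)=\sum_{m\in V_u}\widehat h(m)e_p(m\cdot x)$. Parseval's identity for
$|g|^2$ and the Cauchy--Schwarz inequality give
\[
\|g\|_4^4=\sum_v\Big|\sum_{\substack{m,m'\in V_u\\ m-m'=v}}
\widehat h(m)\overline{\widehat h(m')}\Big|^2\le w(u)^2+2w(u)^2,
\]
where the first term comes from $v=0$. By H\"older's inequality with exponents
$2,4,4$,
\[
w(u)=p^{-2}\sum_xh(x)\overline{g(x)}
\le\|h\|_1^{1/2}\|h\|_2^{1/2}\|g\|_4
\le\delta^{1/2}(\kappa\delta)^{1/4}\,3^{1/4}w(u)^{1/2}.
\]
This is the stated bound.
\end{proof}

\begin{lemma}\label{lem:variance}
There is a function $\rho$ on $\bF_p$ such that
\[
|\nu(t)-p\delta^2-\rho(t)|\le\delta\quad(t\ne0),\qquad\quad
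\sum_{t\in\bF_p}|\rho(t)|^2\le\sqrt3\,p^2\kappa^{3/2}\delta^{5/2}.
\]
\end{lemma}

\begin{proof}
For $s\ne0$, the Gauss sum satisfies $\big(\sum_xe_p(sx^2)\big)^2=\varepsilon p$,
where $\varepsilon=(-1)^{(p-1)/2}$. Completing the square, we obtain
\[
\sum_{z\in V_t}e_p(m\cdot z)
=\frac1p\sum_{s\in\bF_p}\sum_{z\in\bF_p^2}e_p\big(s\|z\|-st+m\cdot z\big)
=p\,1_{m=0}+\varepsilon\sum_{s\ne0}e_p\Big(-st-\frac{\|m\|}{4s}\Big).
\]
Insert this in \eqref{eq:nu} and group the frequencies by $u=\|m\|$. For $t\ne0$,
we have $\sum_{s\ne0}e_p(-st)=-1$, so
\[
\nu(t)=p\delta^2-\varepsilon w(0)+\rho(t),\qquad\text{where}\quad
\rho(t)=\varepsilon\sum_{s\ne0}e_p(-st)\sum_{u\ne0}w(u)\,e_p\Big(-\frac u{4s}\Big).
\]
Here $0\le w(0)\le\delta$ by \eqref{eq:mass}. Parseval's identity, used first in
$t$ and then in $1/(4s)$, gives
\[
\sum_t|\rho(t)|^2=p\sum_{s\ne0}\Big|\sum_{u\ne0}w(u)\,e_p\Big(-\frac u{4s}\Big)\Big|^2
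\le p^2\sum_{u\ne0}w(u)^2 .
\]
By Lemma \ref{lem:restriction} and \eqref{eq:mass}, the last sum is at most
$\sqrt3\,\kappa^{3/2}\delta^{5/2}$.
\end{proof}

\section{Proof of Theorem \ref{thm:plane}}

Suppose that $t\in\bF_p^*$ is not complete. By \eqref{eq:incomplete}, Lemma
\ref{lem:variance} and $\delta\ge6/p$,
\[
|\rho(t)|\ge p\delta^2-3\delta\ge p\delta^2/2 .
\]
The number of such $t$ is therefore at most
\[
\frac{\sqrt3\,p^2\kappa^{3/2}\delta^{5/2}}{p^2\delta^4/4}\le7(\kappa/\delta)^{3/2}.
\]
The hypotheses of each of the last two assertions imply $\delta\ge6/p$ and
$\kappa/\delta\le p^{2/3}/9$. In particular $p\ge7$, and at least
$p-1-7p/27\ge p/2$ residues are complete. Each of them supplies $p^{r-1}$
distances. \qed

\begin{remark}\label{rem:constant}
For every fixed $c>0$, the condition $\delta\ge cp^{-2/3}$ already implies
$|\Delta_{2,r}(E)|\gg_cq$.

Suppose first that $\delta\ge8/p$. We have $\sum_t\nu(t)=p^2\delta^2$ and
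$\nu(0)\le|V_0|\delta\le2p\delta$. By \eqref{eq:incomplete}, the sum of $\nu(t)$
over the complete residues is at least $p^2\delta^2-4p\delta\ge p^2\delta^2/2$.
Lemma \ref{lem:variance} gives
$\sum_{t\ne0}\nu(t)^2\ll p^3\delta^4+p^2\delta^{5/2}$. By the Cauchy--Schwarz
inequality, there are $\gg\min\{p,p^2\delta^{3/2}\}\gg_cp$ complete residues.

If $\delta<8/p$, then $p<(8/c)^3$ and $\delta>c^3/64$, so it suffices to check
the crude bound $|\Delta_{2,r}(E)|\ge\delta^2q/8$. The richest horizontal line
yields a set $D\subset R$ with $|D|\ge\delta q$ whose squares are distances of
$E$. Choose $k\ge0$ with $p^k\le2/\delta<p^{k+1}$. If $k\ge r$, the bound is
trivial. Otherwise at least $\delta q/2$ elements $d\in D$ are not divisible by
$p^{k+1}$. For such $d$, the equation $z^2=d^2$ forces
$z\equiv\pm d\pmod{p^{r-k}}$, so it has at most $2p^k\le4/\delta$ solutions. The
bound follows.
\end{remark}

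\section{Transferring pinned distances from $\bF_p$ to $\bZ/p^r\bZ$}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Suppose that fewer than $cp/2$ residues are complete, and let $T$ be the set of
the other nonzero residues. For $A\subset\bF_p^n$, let $P(A)$ count the pairs
$(a,b)\in A^2$ with $\|a-b\|\in T$. Consider the points of $A$ with fewer than
$cp$ nonzero distances to $A$. There are fewer than $K$ of them, since otherwise
they would form a set violating the hypothesis. Every other point of $A$ has at
least $cp/2$ distances in $T$. Hence
\[
P(A)\ge(|A|-K)\,cp/2 .
\]
Put $H=p^n\delta>16K/c$ and $\lambda=2K/H<1$. Form $A$ by including each point
$a$ independently with probability $\lambda h(a)$, so that $\bE|A|=2K$. Since
$0\notin T$, the pairs counted by $P(A)$ consist of distinct points. By
\eqref{eq:incomplete},
\[
\frac{Kcp}{2}\le\bE P(A)=\lambda^2p^n\sum_{t\in T}\nu(t)
\le2\lambda^2Hp=\frac{8K^2p}{H}.
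\]
This contradicts $H>16K/c$.
\end{proof}

The next statement, unlike those above, relies on a deep input. There are
absolute constants $C_0,c_0>0$ such that, for odd $p$ and even $n$, every
$A\subset\bF_p^n$ with $|A|\ge C_0p^{n/2+1/4}$ contains a point with at least
$c_0p$ distinct distances to $A$. This is \cite[Theorem 1]{MPPRS} for $n=2$, and
Theorem 1.2 of the preprint \cite{PSX} in general.

\begin{corollary}
Let $p$ be odd and $n$ be even. There is a constant $C$, depending only on $n$,
such that $|\Delta_{n,r}(E)|\ge c_0p^r/4$ whenever $\delta_E\ge Cp^{-n/2+1/4}$.
\end{corollary}

\begin{proof}
For $p\ge2/c_0$, apply Theorem \ref{thm:transfer} with $c=c_0/2$ and
$K=C_0p^{n/2+1/4}$. For the remaining primes, no set meets the hypothesis once
$C$ is large.
\end{proof}

The cases $n=2$ and $n=4$ imply Theorems 1.11 and 1.12 of \cite{PX}, whose
thresholds are $p^{-3/4}$ and $p^{-56/37+\varepsilon}$.

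\section{A sharpness example}

The bound \eqref{eq:incomplete} is best possible up to the constant.

\begin{example}
Let $p$ be odd and $r\ge2$. Take disjoint sets $I,J\subset\bF_p$, each of size
$(p-1)/2$. With $e=(1,0,\dots,0)$, put
\[
E=\{pu:\ u\in R^n,\ u_1\bmod p\in I\}\cup\{e+pv:\ v\in R^n,\ v_1\bmod p\in J\}.
\]
Two points in the same part have distance divisible by $p$. Two points in
different parts have distance $1+2p(v_1-u_1)\not\equiv1\pmod{p^2}$. So the
residue $1$ is not complete. On the other hand, $h$ equals $(p-1)/(2p)$ at $0$
and at $e$, and vanishes elsewhere. Hence
$\nu(1)=\frac{p-1}{2p}\,\delta\ge\delta/3$.
\end{example}

\end{document}
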